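\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Extending torsors via closed orbits]{Extending torsors on the punctured $\Spec(A_{\mathrm{inf}})$ via closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Ansch\"utz's theorem that parahoric torsors extend over the closed point of $\Spec(A_{\mathrm{inf}})$. The main step applies the closed orbit lemma for algebraic groups to the jet schemes of an affine model of $\GL_n/G$. The argument is the same for all reductive groups and all primes, in mixed and in equal characteristic, and it works for perfect valuation rings of any rank.
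\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\cO_E$ be a complete discrete valuation ring with fraction field $E$ and uniformizer $\pi$, and assume that $k:=\cO_E/\pi$ is perfect of characteristic $p>0$. Given a perfect non-archimedean field $C$ whose ring of integers $\cO_C$ is a $k$-algebra, consider the local ring
\[
  A_E:=W(\cO_C)\hat{\otimes}_{W(k)}\cO_E
\]
and the complement
\[
  U_E\subseteq \Spec(A_E)
\]
of its closed point. Depending on the characteristic of $E$, this ring is Fontaine's $A_{\mathrm{inf}}$ or $\cO_C[[\pi]]$. Fix a parahoric group scheme $\cG$ over $\cO_E$, with generic fiber $G$. The purpose of this paper is to give a simple proof of the following theorem of Ansch\"utz, cf.\ \cite[Theorem 1.1]{An}.

\begin{theorem}[cf.\ Theorem \ref{thm:main}]
  \label{thm:intro}
  Every $\cG$-torsor on $U_E$ is the restriction of a $\cG$-torsor on $\Spec(A_E)$.
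\end{theorem}

As in \cite{An}, flat descent yields the analogous statement for $R_E:=\cO_E[[z]]$.

\begin{corollary}[cf.\ Section \ref{sec:r-e}]
  \label{cor:intro}
  Every $\cG$-torsor on the complement of the closed point in $\Spec(R_E)$ is the restriction of a $\cG$-torsor on $\Spec(R_E)$.
\end{corollary}

If $\cG$ is reductive, both statements follow from the case of vector bundles by an argument of Colliot-Th\'el\`ene and Sansuc, cf.\ \cite[Th\'eor\`eme 6.13]{CTS}. In their work on integral models of Shimura varieties, Kisin and Pappas proved Corollary \ref{cor:intro} in mixed characteristic for tamely ramified groups without factors of type $E_8$, cf.\ \cite[Proposition 1.4.3]{KP}. Gille, Izquierdo and Lucchini Arteche later removed the restriction on $E_8$ from that argument, cf.\ \cite{GIL}. Ansch\"utz's proof of the general case, like the one in \cite{KP}, relies on Gille's results on Serre's conjecture II, cf.\ \cite{Gi}. In order to apply them he decompletes $A_E$ by means of Mal'cev--Neumann series, and bounds the cohomological dimension of the resulting fraction field using perfectoid rings and diamonds. For $p$-adic $E$, Pappas and Rapoport gave a proof which avoids Serre's conjecture II, provided that $G$ is tamely ramified or $p\geq 5$, cf.\ \cite[Appendix]{PR21}.

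Let us explain the proof given here. We follow \cite[Section 9]{An} in reducing to the case that $C$ is algebraically closed, and then, by the ind-properness of affine flag varieties, to the assertion
\[
  H^1(\Spec(A_E[1/\pi]),G)=\{1\}.
\]
This assertion is the difficult part of the theorem, and it is here that we argue differently. As in \cite{CTS} we describe a torsor by a point $y$ of an affine variety
\[
  X=\GL_n/G,
\]
and we have to show that $\GL_n(A_E[1/\pi])$ acts transitively on $X(A_E[1/\pi])$. For reductive $\cG$ one would now use the affine and homogeneous model $\GL_n/\cG$. We give up homogeneity and take \textit{any} affine model $\cX$ of $X$ with a $\GL_n$-action and an integral point. The new observation is that the arc space of $\cX$ contains a closed orbit, which can take over the role of a homogeneous model. One finds a point $x$ of such an orbit by minimizing the orbit dimension on one jet scheme after the other, cf.\ Proposition \ref{prop:closed-orbit}. By Steinberg's theorem and the ind-properness of the affine Grassmannian of $\GL_n$, a translate of $y$ is a family of arcs over $\Spec(\cO_C)$ whose generic member lies in the orbit of $x$. As this orbit is closed it contains the whole family, and transitivity follows.

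Apart from standard facts on algebraic groups, torsors and descent, we only need the three theorems recalled in Section \ref{sec:generalities}. They predate Theorem \ref{thm:intro} and are also used in \cite{An}. We make no use of Serre's conjecture II, of bounds on cohomological dimensions beyond Steinberg's theorem, or of the structure of $\Spec(A_E)$, and there is no reduction to tori or to simple groups. Even the case of vector bundles is not an input. Moreover, $\cO_C$ can be replaced by an arbitrary perfect valuation ring at no cost. In \cite[Section 11]{An} valuation rings of higher rank are reached by an additional arc-descent argument.

\section{Notations}
\label{sec:notations}

We keep $E,\cO_E,\pi,k$ as in the introduction. Reductive groups are connected. Torsors are right torsors for the fpqc-topology, so a torsor under a smooth affine group scheme is smooth and affine over its base.

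For a perfect $k$-algebra $S$ set
\[
  A(S):=W(S)\hat{\otimes}_{W(k)}\cO_E,\qquad B(S):=A(S)[1/\pi].
\]
The ring $A(S)$ is $\pi$-adically complete and $\pi$-torsion free with $A(S)/\pi=S$. In particular, it is a complete discrete valuation ring if $S$ is a field. If $k\subseteq k'\subseteq S$ with $k'$ a perfect field, then $A(S)$ does not change when we replace $E$ by $B(k')$.

The elements of $B(S)$ have unique Teichm\"uller expansions $\sum_{i\gg-\infty}[a_i]\pi^i$ with $a_i\in S$, and these are functorial in $S$. Hence, for an inclusion $S\subseteq S'$ of perfect $k$-algebras we have $B(S)\subseteq B(S')$ and
\begin{equation}
  \label{eq:intersection}
  B(S)\cap A(S')=A(S).
\end{equation}
When a non-zero divisor $\varpi\in S$ has been fixed, we write
\[
  U_S:=\Spec(B(S))\cup \Spec(A(S)[1/[\varpi]])\subseteq \Spec(A(S)).
\]
Taking $S'=S[1/\varpi]$ in (\ref{eq:intersection}) gives $H^0(U_S,\cO)=A(S)$, and therefore
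\begin{equation}
  \label{eq:hartogs}
  Z(U_S)=Z(A(S))\quad\text{for every affine $A(S)$-scheme $Z$}.
\end{equation}
If $S=\cO_C$ and $\varpi$ is a pseudo-uniformizer, then $A(S)=A_E$ and $U_S=U_E$.

\section{Generalities on groups and valuation rings}
\label{sec:generalities}

In this section we state the three theorems on which the proof rests, and we record two lemmas on valuation rings.

\begin{theorem}[Steinberg]
  \label{thm:steinberg}
  If $F$ is a complete discretely valued field with algebraically closed residue field, then $H^1(F,G)=\{1\}$ for every reductive group $G$ over $F$.
\end{theorem}

See \cite[II.3.3 and III.2.3]{Se}, and \cite[8.6]{BoSp} for imperfect $F$.

\begin{theorem}[{\cite[Theorem A]{Rn}}]
  \label{thm:affine}
  If $G\subseteq \GL_n$ is a closed reductive subgroup over a field, then $\GL_n/G$ is affine.
\end{theorem}

\begin{theorem}
  \label{thm:flag}
  Assume that $k$ is algebraically closed, and let $\cG$ be a parahoric group scheme over $\cO_E$. Then the \'etale sheafification $\Gr_{\cG}$ of the functor
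  \[
    S\mapsto \cG(B(S))/\cG(A(S))
  \]
  on perfect $k$-algebras is an increasing union of perfections of proper $k$-schemes.
\end{theorem}

See \cite[Section 1.4]{Zh} and \cite[Corollary 9.6]{BS} in mixed characteristic, and \cite[Theorem 1.4]{PR08} and \cite[Theorem A]{Rz} in equal characteristic.

For the next two lemmas let $R\supseteq k$ be a valuation ring whose fraction field $C$ is algebraically closed. Monic polynomials over $R$ split into linear factors, so $R$ is perfect and strictly henselian.

\begin{lemma}
  \label{lem:sections}
  Every faithfully flat $R$-scheme $Z$ of finite presentation has a section.
\end{lemma}
\begin{proof}
  By \cite[Corollaire 17.16.2]{EGA} we may assume that $Z$ is moreover affine and quasi-finite over $R$. As $R$ is henselian, $Z$ then has a non-empty open and closed subscheme $\Spec(R')$ which is finite over $R$. By flatness $R'\otimes_R C\neq 0$, so there is an $R$-algebra homomorphism $R'\to C$. Its image is integral over $R$ and thus equals $R$.
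\end{proof}

The following lemma and its proof are taken from \cite[Section 9]{An}, cf.\ also the proof of \cite[Proposition 1.4.3]{KP}.

\begin{lemma}
  \label{lem:decomposition}
  If $\cG$ is a parahoric group scheme over $\cO_E$, for example $\GL_n$, then
  \[
    \cG(B(C))=\cG(B(R))\cdot \cG(A(C)).
  \]
\end{lemma}
\begin{proof}
  The ring $R$ contains an algebraic closure $\bar{k}$ of $k$, and $\cG$ stays parahoric over the completed strict henselization $A(\bar{k})$ of $\cO_E$. Hence we may assume $k=\bar{k}$. Let $g\in \cG(B(C))$. By Theorem \ref{thm:flag} and the valuative criterion, its class in $\Gr_{\cG}(C)$ comes from $\Gr_{\cG}(R)$. As $R$ is strictly henselian, it is the class of some $g_1\in \cG(B(R))$, and then $g_1^{-1}g\in \cG(A(C))$.
\end{proof}

\section{A closed orbit lemma for inverse limits}
\label{sec:closed-orbit}

In this section $k$ is algebraically closed. By a variety we mean a reduced affine $k$-scheme of finite type, and by an algebraic group a smooth affine $k$-group scheme. Recall that the orbit $O$ of a $k$-point of a variety under an algebraic group $H$ is open in its closure $\overline{O}$, and that $\overline{O}\setminus O$ consists of orbits of dimension $<\dim O$, cf.\ \cite[Proposition 1.8]{Bo}. We give $O$ its reduced structure. The orbit map $H\to O$ is then faithfully flat, by generic flatness and homogeneity.

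Let $(H_m)_{m\geq 1}$ be an inverse system of algebraic groups with surjective transition maps, acting compatibly on an inverse system $(Y_m)_{m\geq 1}$ of varieties. For a $k$-algebra $S$ set
\[
  H(S):=\varprojlim_m H_m(S),\qquad Y(S):=\varprojlim_m Y_m(S).
\]
We denote the components of $y\in Y(S)$ by $y_m$.

\begin{proposition}
  \label{prop:closed-orbit}
  Let $R\supseteq k$ be a valuation ring with residue field $k$ and algebraically closed fraction field $C$. If $Y(k)\neq\emptyset$, then there exists $x\in Y(k)$ such that
  \[
    Y(R)\cap H(C)\cdot x=H(R)\cdot x
  \]
  as subsets of $Y(C)$.
\end{proposition}
\begin{proof}
  Set $H_0=Y_0=\Spec(k)$ and let $x_0$ be the point of $Y_0$. We choose the $x_m$ recursively in the image of $Y(k)\to Y_m(k)$. Given $x_{m-1}$, pick among all $z\in Y(k)$ with $z_{m-1}=x_{m-1}$ one for which the dimension of the orbit $H_m\cdot z_m$ is minimal, and set $x_m:=z_m$. This defines a point $x=(x_m)_m\in Y(k)$. Let $O_m\subseteq Y_m$ be the orbit of $x_m$.

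  The inclusion ``$\supseteq$'' is clear. Let $y\in Y(R)\cap H(C)\cdot x$ and let $\bar{y}\in Y(k)$ be its reduction modulo the maximal ideal of $R$. The morphism $y_m\colon \Spec(R)\to Y_m$ sends the generic point to $O_m$, so its image is contained in $\overline{O_m}$. We claim that
  \[
    \bar{y}_m\in O_m(k)\quad\text{for all } m\geq 0.
  \]
  This is trivial for $m=0$. Assume it for $m-1$. As $H(k)\to H_{m-1}(k)$ is surjective, there is $h\in H(k)$ with $(h\bar{y})_{m-1}=x_{m-1}$. Thus $h\bar{y}$ is one of the points $z$ considered in the choice of $x_m$, and
  \[
    \dim (H_m\cdot \bar{y}_m)=\dim (H_m\cdot (h\bar{y})_m)\geq \dim O_m.
  \]
  Hence $\bar{y}_m$ cannot lie in $\overline{O_m}\setminus O_m$, which proves the claim.

  Since $R$ is local and reduced, the claim implies $y_m\in O_m(R)$. By Lemma \ref{lem:sections}, applied to the pullback of $H_m\to O_m$ along $y_m$, the sets
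  \[
    T_m:=\{h\in H_m(R)\ |\ hx_m=y_m\}
  \]
  are non-empty. It remains to see that $\varprojlim_m T_m\neq \emptyset$, and for this it suffices to check the Mittag-Leffler condition.

  Let $Z_m\subseteq H_m$ be the reduced stabilizer of $x_m$, so that $T_m$ is a coset of $Z_m(R)$. For $l\geq m$ the image of $Z_l\to Z_m$ is a closed algebraic subgroup $Z_{l,m}$, and $Z_l(R)\to Z_{l,m}(R)$ is surjective by Lemma \ref{lem:sections}. Therefore the image of $T_l\to T_m$ is a coset of $Z_{l,m}(R)$. For fixed $m$ the $Z_{l,m}$ form a decreasing sequence of closed subvarieties of $Z_m$, which is eventually constant. Nested cosets of the same subgroup coincide, so the images of the $T_l$ in $T_m$ are eventually constant, too.
\end{proof}

\section{Torsors on $\Spec(A_E[1/\pi])$}
\label{sec:generic-fiber}

Throughout this section $R\supseteq k$ is a valuation ring with algebraically closed fraction field $C$, and $G$ is a reductive group over $E$. No integral model of $G$ is involved.

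\begin{proposition}
  \label{prop:transitive}
  Let $G\subseteq \GL_{n,E}$ be a closed embedding and set $X:=\GL_{n,E}/G$. Then $\GL_n(B(R))$ acts transitively on $X(B(R))$.
\end{proposition}
\begin{proof}
  First we enlarge $k$. By Zorn's lemma there is a maximal subfield $k'\subseteq R$ containing $k$. It is algebraically closed, because its algebraic closure in $C$ lies in $R$. It maps onto the residue field of $R$: if the residue class of $t\in R$ were transcendental over $k'$, we would get $k'(t)\subseteq R$. Replacing $E$ by $B(k')$ and $G$ by its base change, we may thus assume that $k$ is algebraically closed and equal to the residue field of $R$.

  Next we choose a model of $X$. By Theorem \ref{thm:affine} the variety $X$ is affine, so it admits an equivariant closed embedding into a finite dimensional representation $M$ of $\GL_{n,E}$, cf.\ \cite[Proposition 1.12]{Bo}. Let $\Lambda\subseteq M$ be a lattice which is stable under the group scheme $\GL_{n,\cO_E}$, cf.\ \cite[I.10.4]{Ja}. After scaling, $\Lambda$ contains the base point of $X$. The schematic closure $\cX$ of $X$ in the affine space attached to $\Lambda$ is then an affine $\cO_E$-scheme of finite type with an action of $\GL_{n,\cO_E}$, such that
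  \[
    \cX_E=X\quad\text{and}\quad \cX(\cO_E)\neq\emptyset.
  \]

  Now we pass to jet schemes, cf.\ \cite{Gr}. For a $k$-algebra $S$ and $m\geq 1$ set
  \[
    D_m(S):=
    \begin{cases}
      W_m(S)\otimes_{W(k)}\cO_E & \text{if } \mathrm{char}(E)=0,\\
      S[\pi]/(\pi^m) & \text{if } \mathrm{char}(E)=p.
    \end{cases}
  \]
  The functor $D_m$ takes values in $\cO_E$-algebras and is represented by an affine space over $k$. Hence
  \[
    S\mapsto \GL_n(D_m(S))\quad\text{and}\quad S\mapsto \cX(D_m(S))
  \]
  are represented by affine $k$-schemes of finite type. Let $H_m$ and $Y_m$ be the underlying reduced schemes. The rings $D_m(k)$ are quotients of the local ring $\cO_E$, so the maps $H_{m+1}(k)\to H_m(k)$ are surjective, and we are in the situation of Section \ref{sec:closed-orbit}. For perfect $S$ we have $A(S)=\varprojlim_m D_m(S)$ and thus
  \[
    H(S)=\GL_n(A(S)),\qquad Y(S)=\cX(A(S)).
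  \]
  Proposition \ref{prop:closed-orbit} provides a point $x\in \cX(\cO_E)$ with
  \begin{equation}
    \label{eq:closed}
    \cX(A(R))\cap \GL_n(A(C))\cdot x=\GL_n(A(R))\cdot x.
  \end{equation}

  Finally, we show that every $y\in X(B(R))$ is a translate of $x$. The fibers of $\GL_{n,E}\to X$ are $G$-torsors, so $\GL_n(B(C))$ acts transitively on $X(B(C))$ by Theorem \ref{thm:steinberg}. Using Lemma \ref{lem:decomposition} for $\GL_n$ we can therefore write
  \[
    y=g_1g_2x\quad\text{with}\quad g_1\in \GL_n(B(R)),\ g_2\in \GL_n(A(C)).
  \]
  The point $g_1^{-1}y=g_2x$ has coordinates in $B(R)\cap A(C)=A(R)$, cf.\ (\ref{eq:intersection}), and thus belongs to the left hand side of (\ref{eq:closed}). We conclude that $y\in g_1\GL_n(A(R))\cdot x$.
\end{proof}

\begin{theorem}
  \label{thm:generic-fiber}
  Every $G$-torsor $\cP$ on $\Spec(B(R))$ is trivial.
\end{theorem}
\begin{proof}
  Choose a closed embedding $G\subseteq \GL_{r,E}$. It associates with $\cP$ a projective $B(R)$-module $N$ of rank $r$. Write $N\oplus N'\cong B(R)^n$ and let $\cP'$ be the $\GL_{n-r}$-torsor of bases of $N'$. Then $\cP\times \cP'$ is a torsor under the reductive group
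  \[
    G':=G\times \GL_{n-r,E}\subseteq \GL_{n,E},
  \]
  and the induced $\GL_n$-torsor is trivial. This means that $\cP\times \cP'$ is the fiber of $\GL_{n,E}\to \GL_{n,E}/G'$ over a $B(R)$-valued point. By Proposition \ref{prop:transitive} for $G'$, this point is a translate of the base point, i.e., it lifts to $\GL_n(B(R))$. Hence $\cP\times\cP'$ has a section, and so does $\cP$.
\end{proof}

\section{Extending torsors to $\Spec(A_E)$}
\label{sec:a-e}

We start with a descent statement, which allows us to make the fraction field algebraically closed.

\begin{lemma}
  \label{lem:descent}
  Let $R\to S$ be a faithfully flat map of perfect $k$-algebras, let $\varpi\in R$ be a non-zero divisor, and let $\cG$ be a smooth affine group scheme over $\cO_E$. If a $\cG$-torsor $\cP$ on $U_R$ becomes trivial on $U_S$, then $\cP$ extends to $\Spec(A(R))$.
\end{lemma}
\begin{proof}
  Let $S_i$ be the $i$-fold tensor power of $S$ over $R$. It is perfect and $\varpi$-torsion free. Choose $\sigma\in \cP(U_S)$. By (\ref{eq:hartogs}), the two pullbacks of $\sigma$ to $U_{S_2}$ differ by an element
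  \[
    c\in \cG(U_{S_2})=\cG(A(S_2)),
  \]
  which satisfies the cocycle condition in $\cG(U_{S_3})=\cG(A(S_3))$.

  For $m\geq 1$ the map $A(R)/\pi^m\to A(S)/\pi^m$ is faithfully flat, and its $i$-fold tensor power is $A(S_i)/\pi^m$. Indeed, these rings are flat over $\cO_E/\pi^m$, so both assertions can be checked modulo $\pi$. By faithfully flat descent, $c$ therefore defines a compatible system of $\cG$-torsors $\cQ_m$ over $A(R)/\pi^m$, together with compatible points $\tau_m\in \cQ_m(A(S)/\pi^m)$ whose cocycles are the reductions of $c$.

  The system $(\cQ_m)_m$ comes from a $\cG$-torsor $\cQ$ over $A(R)$. To see this, recall that $\cG$-torsors over an $\cO_E$-algebra are equivalent to exact tensor functors from the representations of $\cG$ on finite free $\cO_E$-modules to finite projective modules, cf.\ \cite[Theorem 1.2]{Br}, \cite[Theorem 19.5.1]{SW}. As $A(R)$ is $\pi$-adically complete, finite projective $A(R)$-modules are equivalent to compatible systems of finite projective $A(R)/\pi^m$-modules, and a complex $0\to N_1\to N_2\to N_3\to 0$ of them is exact if it is exact modulo $\pi$. So the limit of the functors attached to the $\cQ_m$ defines $\cQ$. Since $\cQ$ is affine, the $\tau_m$ define a point $\tau\in \cQ(A(S))$ with cocycle $c$.

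  The scheme $I:=\Isom(\cQ_{|U_R},\cP)$ is affine over $U_R$. Let $\varphi\in I(U_S)$ be the isomorphism sending $\tau$ to $\sigma$. Its two pullbacks to $U_{S_2}$ agree, because $\tau$ and $\sigma$ have the same cocycle. By Teichm\"uller expansions the diagram
  \[
    A(R)\to A(S)\rightrightarrows A(S_2)
  \]
  is an equalizer, and it remains one after inverting $\pi$, $[\varpi]$ or both. Hence $\varphi$ comes from $I(U_R)$, i.e., $\cP\cong \cQ_{|U_R}$.
\end{proof}

We can now prove the main result. Theorem \ref{thm:intro} is the case in which $R=\cO_C$ and $\varpi$ is a pseudo-uniformizer.

\begin{theorem}
  \label{thm:main}
  Let $R\supseteq k$ be a perfect valuation ring, let $\varpi\in R$ be non-zero, and let $\cG$ be a parahoric group scheme over $\cO_E$. Then restriction is an equivalence from $\cG$-torsors on $\Spec(A(R))$ to $\cG$-torsors on $U_R$.
\end{theorem}
\begin{proof}
  Full faithfulness follows from (\ref{eq:hartogs}), applied to the scheme of isomorphisms between two torsors. The ring $R$ is dominated by a valuation ring of an algebraic closure of its fraction field, and this valuation ring is faithfully flat over $R$. By Lemma \ref{lem:descent} it thus suffices to show that every $\cG$-torsor $\cP$ on $U_R$ is trivial if the fraction field $C$ of $R$ is algebraically closed.

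  By Theorem \ref{thm:generic-fiber} there is a section $\sigma\in \cP(B(R))$. There is also a section $\tau\in \cP(A(C))$, because $\cP$ is smooth and $A(C)$ is a complete discrete valuation ring with algebraically closed residue field. By Lemma \ref{lem:decomposition} we have
  \[
    \tau=\sigma g_1g_2\quad\text{in } \cP(B(C))
  \]
  for some $g_1\in \cG(B(R))$ and $g_2\in \cG(A(C))$. Replacing $\sigma$ by $\sigma g_1$ and $\tau$ by $\tau g_2^{-1}$, we may assume that $\sigma$ and $\tau$ agree over $B(C)$.

  The restriction of $\cP$ to $\Spec(A(R)[1/[\varpi]])$ is affine. On its coordinate ring $\sigma$ and $\tau$ induce the same homomorphism to $B(C)$, which therefore takes values in
  \[
    B(R)[1/[\varpi]]\cap A(C)=A(R)[1/[\varpi]].
  \]
  Here the equality follows from (\ref{eq:intersection}) after multiplying by a power of $[\varpi]$. Hence $\sigma$ extends to a section of $\cP$ over $U_R$.
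\end{proof}

The assumption that $\cG$ is parahoric entered only through Lemma \ref{lem:decomposition}. It cannot be dropped, as an example in \cite[Section 9]{An} shows.

\section{Extending torsors to $\Spec(R_E)$}
\label{sec:r-e}

For completeness we include the passage to $R_E=\cO_E[[z]]$, which follows \cite[Section 10]{An}.

\begin{proof}[Proof of Corollary \ref{cor:intro}]
  Let $C$ be the completed perfection of $k((z))$ and consider the local homomorphism of $\cO_E$-algebras
  \[
    f\colon R_E\to A_E,\quad z\mapsto [z].
  \]
  It is flat modulo $\pi$, and hence modulo each $\pi^m$, as both rings are $\pi$-torsion free. Since $R_E$ is noetherian and $A_E$ is $\pi$-adically complete, $f$ is flat by \cite[Tag 0912]{Stacks}, and thus faithfully flat (cf.\ \cite[Lemma 4.30]{BMS}).

  Let $U\subseteq \Spec(R_E)$ be the complement of the closed point. Its preimage in $\Spec(A_E)$ is $U_E$. As $R_E$ is normal of dimension $2$, we have $H^0(U,\cO)=R_E$. By flat base change $H^0(U\otimes_{R_E}A',\cO)=A'$ for every flat $R_E$-algebra $A'$, so that restriction of $\cG$-torsors from $\Spec(A')$ to $U\otimes_{R_E}A'$ is fully faithful.

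  Now let $\cP$ be a $\cG$-torsor on $U$. By Theorem \ref{thm:intro} its pullback to $U_E$ extends to a $\cG$-torsor $\cQ$ on $\Spec(A_E)$. Taking for $A'$ the second and third tensor powers of $A_E$ over $R_E$, we see that the descent datum on $\cQ_{|U_E}$ extends to $\cQ$. Hence $\cQ$ descends along $f$ to a $\cG$-torsor on $\Spec(R_E)$ whose restriction to $U$ is $\cP$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
J.~Ansch\"utz, \emph{Extending torsors on the punctured $\Spec(A_{\mathrm{inf}})$}, J. Reine Angew. Math. \textbf{783} (2022), 227--268; arXiv:1804.06356.

\bibitem{BMS}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem{BS}
B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem{Bo}
A.~Borel, \emph{Linear algebraic groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

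\bibitem{BoSp}
A.~Borel and T.~A.~Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. \textbf{20} (1968), 443--497.

\bibitem{Br}
M.~Broshi, \emph{$G$-torsors over a Dedekind scheme}, J. Pure Appl. Algebra \textbf{217} (2013), 11--19.

\bibitem{CTS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979), 105--134.

\bibitem{Gi}
P.~Gille, \emph{Cohomologie galoisienne des groupes quasi-d\'eploy\'es sur des corps de dimension cohomologique $\leq 2$}, Compositio Math. \textbf{125} (2001), 283--325.

\bibitem{GIL}
P.~Gille, D.~Izquierdo and G.~Lucchini Arteche, \emph{Central simple algebras, Milnor $K$-theory and homogeneous spaces over complete discretely valued fields of dimension 2}, arXiv:2501.01403.

\bibitem{Gr}
M.~J.~Greenberg, \emph{Schemata over local rings}, Ann. of Math. \textbf{73} (1961), 624--648.

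\bibitem{EGA}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{Ja}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Mathematical Surveys and Monographs 107, Amer. Math. Soc., 2003.

\bibitem{KP}
M.~Kisin and G.~Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES \textbf{128} (2018), 121--218.

\bibitem{PR08}
G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem{PR21}
G.~Pappas and M.~Rapoport, \emph{$p$-adic shtukas and the theory of global and local Shimura varieties}, arXiv:2106.08270, version with the appendix ``Parahoric extension''.

\bibitem{Rn}
R.~W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

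\bibitem{Rz}
T.~Richarz, \emph{Affine Grassmannians and geometric Satake equivalences}, Int. Math. Res. Not. (2016), no.~12, 3717--3767.

\bibitem{SW}
P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Annals of Mathematics Studies 207, Princeton University Press, 2020.

\bibitem{Se}
J.-P.~Serre, \emph{Cohomologie galoisienne}, fifth edition, Lecture Notes in Mathematics 5, Springer, 1994.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Zh}
X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

\end{thebibliography}

\end{document}
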